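\documentclass{ws-procs9x6}

\begin{document}

\title{SHARP BOUNDS ON THE DYNAMICALLY GENERATED $h_1$ POLE FROM THE $J/\psi\to\eta K^{*0}\bar K^{*0}$ LINE SHAPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The threshold enhancement in $J/\psi\to\eta K^{*0}\bar K^{*0}$ has been attributed to an $h_1$ resonance at 1830~MeV on the basis of two contact potentials. I consider instead all elastic $N/D$ amplitudes whose left-hand cut begins at $\rho$ exchange or beyond, carries no zero of $D$, and is attractive apart from a possible repulsive core. The strength and shape of the cut and the subtraction constant are arbitrary. I prove that such an amplitude has at most one pole, never above threshold, and derive the complete set of constraints that any finite number of points of the line shape place on it. Let $R$ be the ratio of the squared production amplitudes at 1792 and 1878~MeV. For a constant $K^*$ width, a pole must exist if $R>1.14$. It is then a virtual state if $R<2.02$ and a bound state if $R>2.49$. The published fits to the BES data correspond to an estimated $R\approx1.3$--$1.9$, which points to a virtual state below 1792~MeV, although these data are too imprecise to be conclusive.
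\end{abstract}

\bodymatter

\section{Introduction}

Unitarized hadron amplitudes can develop poles that are absent from their kernels, and many resonances have been interpreted in this way. For two vector mesons the kernel is usually taken from the local hidden gauge Lagrangians. In the $0^-(1^{+-})$ sector $K^*\bar K^*$ is the only $S$-wave vector-vector channel, and an $h_1$ state was predicted there near 1800~MeV \cite{geng}. The BES spectrum for $J/\psi\to\eta K^{*0}\bar K^{*0}$ \cite{bes} was fitted in \cite{xie} with this kernel and with a constant one. The peak of the squared amplitude gave a mass of $1830\pm20$~MeV, which was reported in \cite{talk} as a resonance pole.

Later work has shown how much the result depends on the model. In \cite{du}, following \cite{gulmez}, the left-hand cut was restored in the first iteration of the $N/D$ method. The pole was then a bound or a virtual state according to the cutoff. A recent study \cite{shen} uses a contact kernel and finds a pole at $1790\pm25$~MeV, with subtraction constants chosen by naturalness rather than from the BES data. General parametrizations that include a left-hand cut also exist \cite{wang}, but they have to be truncated and fitted.

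Here I determine what the line shape implies when the interaction is left unspecified within an infinite-dimensional class. The outcome is a criterion for the existence of the pole, a criterion for its Riemann sheet, and the smallest possible interval for its mass. They hold to all orders of the $N/D$ iteration and contain no cutoff. I know of no earlier bounds of this kind.

The ingredients are old. Herglotz functions were applied to dispersion relations in \cite{cdd}, and the use of sign changes of a discontinuity goes back to \cite{jin}. The different line shapes of bound and virtual states of unstable constituents were studied, for zero-range forces, in \cite{braaten,hanhart}.

\section{The $K^*\bar K^*$ interaction with a left-hand cut}

I take $m=896$~MeV and $\Gamma=47$~MeV for the $K^*$, and at first set the width to zero. Define
\begin{equation}
s=4m(m+E),\qquad \kappa=\sqrt{m^2-s/4}=\sqrt{-mE}.
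\end{equation}
The first and second sheets are ${\rm Re}\,\kappa>0$ and ${\rm Re}\,\kappa<0$, and the physical momentum $k$ is given by $\kappa=-ik$. Vector exchange produces cuts at real $|\kappa|\ge\lambda_0$, where $\lambda_0=M_\rho/2=387.5$~MeV. A pole will always mean a pole on either sheet, off these cuts.

The $S$-wave amplitude is written as $f=-T/(8\pi\sqrt s)=N/D$ \cite{chew}. With elastic unitarity, a free subtraction constant $c$ and no Castillejo--Dalitz--Dyson poles,
\begin{equation}
D(\kappa)=c+\kappa\int\frac{d\nu(\lambda)}{1+\kappa/\lambda},\qquad
N(\kappa)=\int\frac{d\nu(\lambda)}{1-\kappa^2/\lambda^2}.
\label{nd}
\end{equation}
Here $\nu$ is a finite real measure on $[\lambda_0,\infty]$, and its weight $n$ at $\lambda=\infty$ is a contact term. One checks that $2\kappa N=D(\kappa)-D(-\kappa)$, so that $S=D(-\kappa)/D(\kappa)$. If the left-hand cut contributes $\int d\sigma(\lambda)/(\lambda^2-\kappa^2)$ to $f$, the $N/D$ equation reads $\lambda^2d\nu=D(\lambda)\,d\sigma$. Attraction corresponds to $\sigma>0$.

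I call an amplitude of the form (\ref{nd}) \emph{admissible} if it satisfies two conditions.
\begin{itemize}
\item[(A)] $D(\lambda)>0$ for $\lambda\ge\lambda_0$. Up to the overall sign of $N$ and $D$, this says that there is no ghost or bound state below $\sqrt s=1616$~MeV. It also gives $\nu$ the sign of $\sigma$.
\item[(B)] For some $\lambda_1\in[\lambda_0,\infty]$, one has $\nu\ge0$ at $\lambda<\lambda_1$ and $\nu\le0$ at $\lambda>\lambda_1$. Thus any repulsion has a shorter range than the attraction. Pure attraction is the case $\lambda_1=\infty$.
\end{itemize}

Three examples show the scope of these conditions. The first is the constant potential $v$ of \cite{xie}, for which $T^{-1}=v^{-1}-G$. The relativistic loop function is $16\pi^2G=a(\mu)+\ln(m^2/\mu^2)+J(\kappa)$, where
\begin{equation}
J(\kappa)=\frac{2\kappa\arccos(\kappa/m)}{\sqrt{m^2-\kappa^2}}
=\int_m^\infty\frac{2\kappa\,d\lambda}{\sqrt{\lambda^2-m^2}\,(\kappa+\lambda)}.
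\label{loop}
\end{equation}
Hence $D=G-1/v$ has the form (\ref{nd}) with $\nu\ge0$.

The second is a Schr\"odinger potential $mV(r)=-\int_{M_\rho}^\infty p(\alpha)e^{-\alpha r}d\alpha$ with bounded $p\ge0$, such as a sum of attractive Yukawa terms. Then $D$ is the Jost function. In Martin's method \cite{martin} the Jost solution is $e^{-\kappa r}[1+\int\varphi(\alpha)e^{-\alpha r}d\alpha]$, where
\begin{equation}
-\alpha(\alpha+2\kappa)\varphi(\alpha)=W(\alpha)\equiv p(\alpha)+\int p(\alpha-\beta)\varphi(\beta)\,d\beta ,
\end{equation}
and $d\sigma/d\lambda=W(2\lambda)/(2\lambda)$ at $\kappa=-\lambda$. Induction in steps of $M_\rho$ gives $\varphi\ge0$ for $\alpha<2\lambda$, so $\sigma\ge0$ for the full ladder sum.

The third is hidden gauge vector exchange. With threshold polarization vectors it reads
\begin{equation}
T_{\rm ex}=-\frac{g^2}{2}\sum_{V=\rho,\omega,\phi}c_V\,\frac{s-u}{M_V^2-t},\qquad c_V=3,\,1,\,2,
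\label{ex}
\end{equation}
where $g=M_\rho/(2f_\pi)$ and $f_\pi=93$~MeV. For $M_V/2<\lambda<m$, each meson contributes to $\sigma$ a common positive factor times $c_V(4m^2+M_V^2-8\lambda^2)$. The sum is attractive up to $\lambda\approx0.70$~GeV and repulsive from there to $m$, as in (B). The repulsive four-vector term keeps this pattern if it is spread over $\lambda>0.70$~GeV. The distant part of the true cut is unknown, so for QCD (B) remains a hypothesis.

The on-shell kernel of \cite{geng,xie},
\begin{equation}
v=g^2\left[9+6.8\left(1-\frac{3s}{4m^2}\right)\right],
\label{hg}
\end{equation}
gives a denominator $1-vG$ that grows too fast to have the form (\ref{nd}). Its attraction increases with energy, but this comes from dropping $t$ in the denominators of Eq.~(\ref{ex}). Since $s-u=4m^2+8k^2+t$ and the angular average of $t$ is $-2k^2$,
\begin{equation}
\left\langle\frac{s-u}{M_V^2-t}\right\rangle=\frac{4m^2}{M_V^2}\left[1+\left(\frac{3}{2m^2}-\frac{2}{M_V^2}\right)k^2+\dots\right].
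\end{equation}
The term $-2/M_V^2$, omitted in Eq.~(\ref{hg}), reverses the slope for all three mesons.

I now show that, for every admissible amplitude,
\begin{equation}
H(\kappa)=(1+\kappa/\lambda_1)\,D(\kappa)
\label{H}
\end{equation}
is a Herglotz function, that is, ${\rm Im}\,H\ge0$ for ${\rm Im}\,\kappa>0$. By dominated convergence $D(\kappa)/\kappa\to n$ as $\kappa\to+\infty$, so (A) requires $n\ge0$. If $\lambda_1=\infty$, the whole measure is therefore nonnegative and
\begin{equation}
{\rm Im}\,H={\rm Im}\,\kappa\int\frac{d\nu}{|1+\kappa/\lambda|^2}\ge0 .
\end{equation}

If $\lambda_1<\infty$, (B) requires $n\le0$, so $n=0$. As $\kappa\to+\infty$, the function $\kappa/(1+\kappa/\lambda)$ increases to $\lambda$. The positive part of $\nu$ has bounded support, so (A) and monotone convergence force $\int\lambda\,d|\nu|<\infty$ and $D_\infty\equiv c+\int\lambda\,d\nu\ge0$. Then $D=D_\infty-\int\lambda^2d\nu/(\kappa+\lambda)$, and
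\begin{equation}
{\rm Im}\,H=\frac{{\rm Im}\,\kappa}{\lambda_1}\left[D_\infty+\int\frac{\lambda^2(\lambda_1-\lambda)\,d\nu}{|\kappa+\lambda|^2}\right]\ge0 ,
\end{equation}
because $(\lambda_1-\lambda)\,d\nu\ge0$ by (B).

These two formulas show that, unless $H$ is a positive constant, it has no zero off the real axis and $H'>0$ on $(-\lambda_0,\infty)$. So $D$ has at most one zero off its cut. This zero is simple, and by (A) it lies at $\kappa=-\gamma$ with $|\gamma|<\lambda_0$. The numerator does not cancel it, since $N(-\gamma)=D(\gamma)/(2\gamma)\ne0$ for $\gamma\neq0$, and $N(0)=D'(0)\ne0$ for $\gamma=0$. This proves the first result.

\medskip\noindent
\emph{An admissible amplitude has at most one pole. It is a bound state ($\gamma<0$) or a virtual state ($\gamma>0$), or it lies at threshold. Its mass is}
\begin{equation}
M_h=2\sqrt{m^2-\gamma^2}\le1792~{\rm MeV}.
\label{mass}
\end{equation}

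\section{The $h_1$ pole and the $J/\psi\to\eta K^{*0}\bar K^{*0}$ line shape}

As in \cite{xie}, the pair is created in $S$ wave by a constant vertex $P$ and then rescatters. The spectrum is phase space times $|F|^2$, with
\begin{equation}
F(E)=P/D(\kappa(E)).
\label{F}
\end{equation}
The $K^*$ width moves $\kappa(E)$ into the fourth quadrant. I consider two ways of including it:
\begin{equation}
\kappa_{\rm I}=\sqrt{-m(E+i\Gamma)},\qquad
\kappa_{\rm II}=\left\langle\sqrt{m(\omega-E)-i0}\right\rangle .
\label{presc}
\end{equation}

Prescription I is exact for a local Schr\"odinger potential with a constant width, if $F$ is taken at the $K^*$ poles. Indeed, a point source produces the wave $u(r)/[r\,u(0)]$, where $u$ is the Jost solution, and its tail is $e^{-\kappa r}/[rD(\kappa)]$. The pole moves to $s=M_h^2-4im\Gamma$, so it keeps the mass (\ref{mass}) and acquires a width close to $2\Gamma$. The words bound and virtual then refer to the sheets of the complex $K^*\bar K^*$ branch point.

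In prescription II the average runs over the distribution of $\omega=m_1+m_2-2m$, where $m_{1,2}$ are the two $K^*$ masses. For a linear $D$ this is the nonrelativistic form of the convolution used in \cite{xie}. For other $D$ it is only a prescription, which I use to gauge the sensitivity to the treatment of the width. In this case $M_h$ is the mass with the width switched off.

What follows holds for any nonreal points $\kappa_j=\kappa(E_j)$, finite in number. Choose real weights $w_j$ with $\sum_jw_j=0$ and define
\begin{equation}
L_w=-\sum_jw_j\ln|F(E_j)|^2,\qquad h(\lambda)=\sum_jw_j\ln|\kappa_j+\lambda|^2 .
\end{equation}
The observable $L_w$ does not depend on $P$. The function $h$ is purely kinematical, with $h(\infty)=0$ and $h'=O(\lambda^{-2})$.

Every Herglotz function that is not identically zero has the representation \cite{ad}
\begin{equation}
\ln H(\kappa)=C+\int_{-\infty}^\infty\left[\frac{\lambda}{1+\lambda^2}-\frac1{\kappa+\lambda}\right]\xi(\lambda)\,d\lambda ,
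\end{equation}
where $C$ is real and $\xi(\lambda)=\pi^{-1}\arg H(-\lambda+i0)\in[0,1]$ almost everywhere. Taking real parts and using $|H(\kappa^*)|=|H(\kappa)|$ gives
\begin{equation}
\sum_jw_j\ln|H(\kappa_j)|^2=-\int_{-\infty}^\infty\xi\,h'\,d\lambda .
\end{equation}

For $\lambda<\lambda_0$ the value $H(-\lambda)$ is real and its sign is known: $\xi=0$ for $\lambda<\gamma$ and $\xi=1$ for $\gamma<\lambda<\lambda_0$. An amplitude with no pole is covered by setting $\gamma=\lambda_0$. On the cut write $\xi=1-\zeta$. Removing the first factor of Eq.~(\ref{H}), one obtains
\begin{equation}
L_w=h(\gamma)-h(\lambda_1)+\int_{\lambda_0}^\infty\zeta\,h'\,d\lambda,\qquad0\le\zeta\le1 .
\label{rep}
\end{equation}
With $x_\pm=\max(\pm x,0)$, it follows that
\begin{equation}
-\int_{\lambda_0}^\infty(h')_-\,d\lambda\;\le\;L_w-h(\gamma)+h(\lambda_1)\;\le\;\int_{\lambda_0}^\infty(h')_+\,d\lambda .
\label{main}
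\end{equation}

There are no further constraints. To see this, fix $\gamma$ and $\lambda_1$ and let $\zeta$ range over all measurable functions with values in $[0,1]$. These form a convex, weak-$*$ compact set, and $h'$ is integrable. The data vectors $(\ln|F(E_j)|^2)_j$ defined by Eq.~(\ref{rep}), modulo a common constant, therefore form a compact convex set. Its supporting half-spaces are exactly (\ref{main}). Hence any vector that obeys (\ref{main}) for all $w$ comes from some $\zeta$.

This $\zeta$ is a weak-$*$ limit of indicator functions of finitely many intervals $(a_i,b_i)$, with $\lambda_0<a_1<b_1<a_2<\dots$ and $a_i\ne\lambda_1$. Such an indicator corresponds to a rational function of Bargmann type \cite{bargmann},
\begin{equation}
D(\kappa)=\frac{\kappa+\gamma}{1+\kappa/\lambda_1}\prod_i\frac{\kappa+b_i}{\kappa+a_i}.
\end{equation}
Partial fractions put it in the form (\ref{nd}), with $n=0$ if $\lambda_1<\infty$, and (A) is evident. By the interlacing, the residue at $-a_i$ is negative for $a_i<\lambda_1$ and positive for $a_i>\lambda_1$. The weight of $\nu$ at $a_i$ is minus this residue divided by $a_i^2$, so (B) holds. This proves the main result.

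\medskip\noindent
\emph{Every admissible amplitude satisfies Eq.~(\ref{main}). Conversely, data that satisfy Eq.~(\ref{main}) for all weights, with common $\gamma$ and $\lambda_1$, are reproduced to any accuracy by admissible amplitudes with that $\gamma$.}
\medskip

With three or more energies one may also impose $\sum_jw_jE_j=0$. The bound then survives an unknown slope of the vertex, $|P|^2\propto e^{\beta E}$.

Two well-chosen energies already locate the pole. Take $E_1=0$ and $E_2=15\Gamma/8$, that is, $\sqrt s=1792$ and $1878$~MeV, and let
\begin{equation}
R=\frac{|F(E_1)|^2}{|F(E_2)|^2},\qquad r(\lambda)=\frac{|\kappa_2+\lambda|^2}{|\kappa_1+\lambda|^2}.
\end{equation}
For $w=(-1,1)$ one has $L_w=\ln R$ and $h=\ln r$. In prescription I, $\kappa_1=q(1-i)$ and $\kappa_2=q(\frac12-2i)$, with $q=\sqrt{m\Gamma/2}=145.1$~MeV. In terms of $l=\lambda/q$,
\begin{equation}
r=\frac{l^2+l+17/4}{l^2+2l+2},\qquad
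\frac{dr}{dl}=\frac{l^2-\frac92l-\frac{13}2}{(l^2+2l+2)^2}.
\end{equation}

The maximum is at $l=-1.150$, the minimum is at $l=5.650$, and the cut starts at $l=2.670$. Along the cut, $r$ falls from $r_0=0.9709$ to $r_{\min}=(21-\sqrt{185})/8=0.9248$ and then rises to 1. The whole cut is thus almost equidistant from $\kappa_1$ and $\kappa_2$, which is why the unknown dynamics has little effect on $R$.

The integrals of $(h')_-$ and $(h')_+$ are $\ln(r_0/r_{\min})$ and $-\ln r_{\min}$, and $-h(\lambda_1)$ covers the interval $[0,-\ln r_{\min}]$. Equation~(\ref{main}) becomes
\begin{equation}
\frac{r_{\min}}{r_0}\le\frac{R}{r(\gamma)}\le\frac1{r_{\min}^2},
\label{two}
\end{equation}
where the constants, $0.9525$ and $1.1692$, are the best possible.

The three cases can now be separated.
\begin{itemize}
\item With no pole, $r(\gamma)=r_0$, so $R<1.136$.
\item For a virtual state, $r(\gamma)<r(0)=17/8$, so $R<2.485$.
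\item For a bound state, $r(\gamma)>17/8$, because $r(-\lambda_0)=2.298$ and $r$ has only a maximum between $-\lambda_0$ and 0. So $R>2.024$.
\end{itemize}
A pole at threshold obeys the last two bounds on $R$. Therefore
\begin{equation}
\begin{array}{rcl}
R>1.14&\Longrightarrow&\mbox{there is exactly one pole},\\
1.14<R<2.02&\Longrightarrow&\mbox{it is a virtual state},\\
R>2.49&\Longrightarrow&\mbox{it is a bound state}.
\end{array}
\label{crit}
\end{equation}
In the virtual case $r$ is decreasing, and inverting Eq.~(\ref{two}) gives
\begin{equation}
\ell\!\left(\frac{R\,r_0}{r_{\min}}\right)\le\frac\gamma q\le\ell\!\left(R\,r_{\min}^2\right),\quad
\ell(x)=\frac{17/2-4x}{2x-1+\sqrt{21x-4x^2-16}}.
\label{interval}
\end{equation}

For prescription II a mass distribution must be chosen. Two Lorentzians cut at $m\pm2\Gamma$, the range used in \cite{xie}, give $\langle\omega^2\rangle=\frac12\Gamma^2(4/\arctan4-1)=1.01\,\Gamma^2$. I take a Gaussian of variance $\Gamma^2$. For a standard normal variable $x$,
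\begin{equation}
\left\langle(y-x)_+^{1/2}\right\rangle=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\sum_{j\ge0}2^{j/2-1/4}\left(\frac j2-\frac14\right)!\;\frac{y^j}{j!},
\end{equation}
which equals $0.411$, $1.306$ and $0.017$ at $y=0$, $15/8$ and $-15/8$. Hence $\kappa_1=84.4\,(1-i)$~MeV and $\kappa_2=(3.5-268\,i)$~MeV.

The function $r$ has the same shape as before, now with $r_0=0.978$, $r_{\min}=0.909$, $r(0)=5.04$ and $r(-\lambda_0)=2.215$. Equation~(\ref{two}) then requires a pole for $R>1.19$ and excludes a bound state for $R<2.05$. The window $1.19<R<2.02$ thus implies a virtual state in both prescriptions. The last line of Eq.~(\ref{crit}) is specific to prescription I. Table~\ref{tab} gives the allowed pole positions.

\begin{table}
\tbl{Allowed ranges of $\gamma$ and $M_h$, in MeV, over all admissible amplitudes with a given $R$.}
{\begin{tabular}{ccccc}
\hline
$R$&$\gamma$ (I)&$M_h$ (I)&$\gamma$ (II)&$M_h$ (II)\\
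\hline
1.3&110--212&1741--1778&174--289&1696--1758\\
1.6&50--109&1779--1789&126--191&1751--1774\\
1.9&12--58&1788--1792&97--145&1768--1781\\
\hline
\end{tabular}}
\label{tab}
\end{table}

\section{The BES spectrum and the peak above threshold}

I have not refitted the BES data. To estimate $R$, I treat the four fits of \cite{xie} as parametrizations of the spectrum, $|F|^2\propto|1-vG|^{-2}$ with $\mu=1$~GeV. Their convoluted loop is approximated by Eq.~(\ref{loop}) at the two points of prescription II, where $J=0.294-0.263\,i$ and $0.180-0.896\,i$. This step is an estimate and is not part of the proofs above.

The constant potential has $v=(-6.2\pm1.2)g^2$ at $a(\mu)=-0.8$. Its central value gives $16\pi^2(G-1/v)=0.447+J$, so
\begin{equation}
R\approx\frac{0.627^2+0.896^2}{0.741^2+0.263^2}\approx1.9 .
\end{equation}
The kernel (\ref{hg}) with $a(\mu)=-1.0$, $-0.8$ and $-0.6$ gives $R\approx1.6$, $1.4$ and $1.3$. All four values lie in the virtual state window, and any admissible amplitude that reproduces one of them has such a state.

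The constant potential provides a check. The equation $0.447+J(-\gamma)=0$ gives $\gamma=117$~MeV and $M_h=1777$~MeV, inside the corresponding range of Table~\ref{tab} for prescription II. Yet the squared amplitude of this fit peaks near 1810~MeV \cite{xie}.

The zero-range case explains the difference. Take $D=\kappa+\gamma$ and $\kappa_{\rm I}=x-iy$, so that $xy=q^2$ and $mE=y^2-x^2$. Then $|D|^2=(\gamma+x)^2+q^4/x^2$ is smallest when $(\gamma+x)x=y^2$, that is, at
\begin{equation}
E_{\rm peak}=\gamma x/m,\qquad(\gamma+x)x^3=q^4 .
\end{equation}
A virtual state below threshold therefore produces a peak above it. For $\gamma=117$~MeV one finds $x=123$~MeV and a peak at $\sqrt s=1808$~MeV, in agreement with \cite{xie}.

The experimental errors are still large. The quoted error on $v$ corresponds to $1.4\lesssim R\lesssim3.0$, which reaches the bound state region. Moreover, phase space alone, with $R=1$, gave $\chi^2/{\rm d.o.f.}=0.9$ in \cite{xie}, against $0.45$ for the constant potential. The BES data thus favor a virtual state but do not establish it.

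\section{Conclusions}

The $h_1$ pole can be inferred from the $J/\psi\to\eta K^{*0}\bar K^{*0}$ line shape without choosing a potential, a cutoff or a subtraction constant. For all admissible interactions, Eq.~(\ref{main}) contains everything that a finite set of points says about the pole, and Eqs.~(\ref{crit}) and (\ref{interval}) reduce the test to one ratio. No such interaction generates a pole at 1830~MeV. The central fits behind that number point to a virtual state below the $K^*\bar K^*$ threshold, whose peak is displaced upward by the $K^*$ width.

The result assumes Eq.~(\ref{nd}), conditions (A) and (B), and short-range $S$-wave production. As in \cite{xie,du}, anomalous pseudoscalar exchange and decays other than those of the constituents are neglected. The $K_1\bar K$ and $b_1\pi$ widths computed in \cite{shen} are of the order of a few MeV. The treatment of the $K^*$ width shifts the mass interval appreciably, but hardly changes the virtual state window. A measurement of the $1^{+-}$ intensity near 1792 and 1878~MeV with the much larger BESIII sample would allow the test to be applied directly.

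\end{document}
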